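\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Finite quantum groups of Euclidean motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

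\begin{abstract}
We determine the finite-dimensional Hopf algebras that coact inner faithfully on a commutative polynomial ring by affine isometries. They are the copointed Hopf algebras whose infinitesimal braiding comes from a root system with components of type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$. We also prove a Chevalley theorem for their invariants. Some of the dual Hopf algebras act on polynomial rings although they have no non-trivial group-like or skew-primitive element.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a finite-dimensional vector space over $\ku=\mathbb C$ and let $A=S(V)$ be its symmetric algebra. A \emph{coaction} of a Hopf algebra $K$ on $A$ is a structure of left comodule algebra $\rho:A\to K\ot A$. We call it \emph{affine} if, in a basis $(v_i)$ of $V$,
\begin{align}\label{eq:affine}
\rho(v_i)=\sum_j u_{ij}\ot v_j+y_i\ot 1,\qquad u_{ij},\,y_i\in K.
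\end{align}
The matrix $(u_{ij})$ is its \emph{linear part}. An affine coaction is \emph{isometric} if the linear part preserves a non-degenerate symmetric bilinear form $(\,,\,)$ on $V$. This means that $\sum_ju_{ij}u_{kj}=\delta_{i,k}$ when the basis is orthonormal. A coaction is \emph{inner faithful} if it does not factor through a proper Hopf subalgebra. A finite-dimensional Hopf algebra with an inner faithful isometric coaction is the quantum version of a finite group of Euclidean motions.

For finite-dimensional $K$, coactions of $K$ are the same as right actions of $K^*$. Etingof and Walton proved that a semisimple Hopf algebra can act on a commutative domain only through a group \cite{EW1}. They then took up the non-semisimple case, mainly for pointed Hopf algebras of Cartan type \cite{EW2}. Actions that preserve a filtration are studied in \cite{CWWZ}. For \emph{linear} isometric coactions, that is when all $y_i$ vanish, only groups occur \cite{EGMW}.

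We show that allowing translations changes the answer, and that the Hopf algebras which appear are familiar from the lifting method. We call a Hopf algebra \emph{copointed} if its coradical is the function algebra $\ku^G$ of a finite group. Garc\'ia Iglesias and Vay classified the finite-dimensional ones for $G=\Sn_4$ \cite{GV}, after the case $G=\Sn_3$ was settled in \cite{AV}. A root system $\Phi\subset V$ stable under a finite group $G\subset\Ort(V)$ defines a Yetter-Drinfeld module $Y_\Phi$ over $\ku^G$, spanned by elements $x_\alpha=-x_{-\alpha}$; see \S\ref{sec:reflections}. We allow $\Phi$ to be empty, and it need not span $V$.

In our main result nothing is assumed on $K$ beyond finite dimension.

\begin{theorem}\label{thm:main}
Let $K$ be a finite-dimensional Hopf algebra with an inner faithful isometric coaction $\rho$ on $S(V)$. Then there are a finite group $G\subset\Ort(V)$ and a $G$-stable root system $\Phi\subset V$ such that:
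\begin{enumerate}
\item Every irreducible component of $\Phi$ has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$.
\item $K$ is a lifting of $Y_\Phi$ over $\ku^G$. Its dimension is $|G|$ times a factor $2$, $12$, $576$, $8294400$ or $64$ for each component of the respective type.
\item After a translation of the coordinates,
\begin{align}\label{eq:main}
\rho(v)=\sum_{g\in G}\delta_g\ot g^{-1}v+\sum_{\alpha\in\Phi^+}(\alpha,v)\,x_\alpha\ot 1,\qquad v\in V.
\end{align}
\end{enumerate}
Conversely, if $G$ and $\Phi$ are as above and satisfy {\rm(a)}, then every lifting of $Y_\Phi$ over $\ku^G$ is finite-dimensional and \eqref{eq:main} is an inner faithful isometric coaction.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:linear} the linear part is given by a finite subgroup of $\Ort(V)$. Proposition \ref{pro:normal} and \S\ref{sec:reflections} provide $\Phi$ and the formula \eqref{eq:main}. They also show that $K$ is a filtered deformation of $R\#\ku^G$ for a pre-Nichols algebra $R$ of $Y_\Phi$. Then (a) and (b) follow from Propositions \ref{pro:finite} and \ref{pro:generation}. The converse follows from Propositions \ref{pro:converse} and \ref{pro:finite}.
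\end{proof}

We give generators and relations for these liftings when there is no component of type $B_2$, see Proposition \ref{pro:presentation}. Among the three families over $\Sn_4$ in \cite[Theorem 1.1]{GV}, exactly one occurs: the algebras $\cH^\chi_{[\mathbf c]}$ are quantum groups of motions of $3$-space (Corollary \ref{cor:S4}). We also obtain a Hopf algebra of dimension $72$, without non-trivial group-like or skew-primitive elements, that acts inner faithfully on $\ku[z_1,z_2]$ (Corollary \ref{cor:nogrouplikes}). So finite quantum symmetries of polynomial rings are not always built from automorphisms and skew derivations.

\subsection{Affine coactions with classical linear part}
Most of the proof does not need the bilinear form. We say that the linear part of \eqref{eq:affine} is \emph{classical} if the $u_{ij}$ commute. If $\dim K<\infty$, they then generate $\ku^G$ for a finite group $G\subset\GL(V)$. By \cite{EW1}, this happens as soon as they generate a semisimple Hopf algebra. A conjugation-invariant set $X\subset G$ of complex reflections defines a Yetter-Drinfeld module $Y(G,X)$ over $\ku^G$, see Definition \ref{def:Y}.

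\begin{theorem}\label{thm:affine}
Let $K$ be a finite-dimensional Hopf algebra with an inner faithful affine coaction on $A=S(V)$ whose linear part is classical, with group $G$.
\begin{enumerate}
\item $K$ is copointed. It is generated by $\ku^G$ and $Y(G,X)$ for a set of reflections $X$ such that $\dim\B(Y(G,X))<\infty$.
\item Every pair $(G,X)$ with this property occurs, and every lifting of $Y(G,X)$ coacts in this way.
\item $\gr A^{\co K}=S(V)^G$ for the filtration by degree. In particular, if $G$ is generated by reflections, then $A^{\co K}$ is a polynomial ring and $A$ is free of rank $|G|$ over it.
\end{enumerate}
\end{theorem}

\begin{proof}
These are Propositions \ref{pro:normal}, \ref{pro:converse} and \ref{pro:invariants}.
\end{proof}

For instance, $K=\ku^G$ whenever $G\subset\operatorname{SL}(V)$.

The modules $Y_\Phi$ go back to \cite{FK,MS}, and the modules $Y(G,X)$ to \cite{BB}. It is known that their Nichols algebras act on $S(V)$ by divided differences and contain commuting Dunkl elements \cite{FK,Ba,BB}. This accounts for the graded Hopf algebras in our theorems. What we add is that all their liftings coact too, and that no other Hopf algebra does. The list of root systems in Theorem \ref{thm:main} rests on classification results from \cite{HV,AHV} and on the recent solution of the dimension problem for Fomin-Kirillov algebras \cite{AAHLRV}.

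Several questions are not settled here. We do not decide which deformation parameters occur in type $A_4$, and we do not list the liftings in type $B_2$. We do not classify the non-real sets $X$ in Theorem \ref{thm:affine}. Coactions that are not affine, or whose linear part is not classical, lie outside our method.

\medskip

Here is the plan of the article. In \S\ref{sec:pre} we fix notation and state the results on Nichols algebras that we use. In \S\ref{sec:affine} we put an affine coaction in normal form. In \S\ref{sec:liftings} we construct the coactions of the liftings and compute their invariants. Root systems are treated in \S\ref{sec:roots}, and \S\ref{sec:examples} contains presentations and examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Hopf algebras}
We write $\cS$ for the antipode and $(K_{(n)})_{n\geq0}$ for the coradical filtration of a Hopf algebra $K$. If $\dim K<\infty$, then $K$ has no non-zero primitive element, every subbialgebra is a Hopf subalgebra, and $K$ is free over each Hopf subalgebra \cite{NZ}. In particular, \eqref{eq:affine} is inner faithful if and only if the $u_{ij}$ and $y_i$ generate $K$ as an algebra.

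Let $G$ be a finite group with identity $e$, and let $(\delta_g)_{g\in G}$ be the standard basis of $\ku^G$. If $\ku^G$ is a Hopf subalgebra of $K$, then the adjoint action defines an algebra grading
\begin{align}\label{eq:grading}
K=\bigoplus_{t\in G}K[t],\qquad K[t]=\{a\in K:\ \delta_{th}\,a=a\,\delta_h\text{ for all }h\in G\}.
\end{align}
The component of $a$ in $K[t]$ is $\sum_h\delta_{th}\,a\,\delta_h$, and $K[e]$ is the centralizer of $\ku^G$.

\subsection{Nichols algebras and liftings}\label{sec:nichols}
See \cite{AS} for the basic theory. Let $M=\bigoplus_{t\in G}M_t$ be a $G$-graded $G$-module with $gM_t=M_{gtg^{-1}}$. It is a Yetter-Drinfeld module over $\ku G$. It is also one over $\ku^G$, where $\delta_t$ acts as the projection onto $M_t$ and the coaction is $x\mapsto\sum_g\delta_g\ot g^{-1}x$. The braiding over $\ku^G$ is
\begin{align}\label{eq:braiding}
c(x\ot x')=x'\ot t^{-1}x,\qquad x'\in M_t.
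\end{align}
This is the inverse of the braiding over $\ku G$. The quantum symmetrizers of $c$ and $c^{-1}$ have the same kernel, so both structures give the same algebra $\B(M)$. In the bosonization $T(M)\#\ku^G$ we have
\begin{align}\label{eq:smash}
\delta_{th}\,x=x\,\delta_h,\qquad \Delta(x)=x\ot1+\sum_{g}\delta_g\ot g^{-1}x,\qquad x\in M_t.
\end{align}

A \emph{pre-Nichols algebra} of $M$ is a graded braided Hopf algebra quotient of $T(M)$ whose component of degree one is $M$. It maps onto $\B(M)$. A \emph{lifting} of $M$ over $\ku^G$ is a Hopf algebra $K$ whose graded Hopf algebra for the coradical filtration is $\B(M)\#\ku^G$. By \cite[Proposition 2.4]{AV}, there is then a \emph{lifting map}, that is, a surjective Hopf algebra map $T(M)\#\ku^G\to K$ that restricts to an isomorphism
\begin{align}\label{eq:K1}
\ku^G\oplus(M\#\ku^G)\simeq K_{(1)}.
\end{align}
We regard $M$ as a subspace of $K$ through a fixed lifting map.

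We use the following restrictions on the support $\{t:M_t\neq0\}$, viewed as a rack under conjugation.

\begin{theorem}\label{thm:known}
Let $W$ be a finite non-abelian group generated by the support of a Yetter-Drinfeld module $M$ with $\dim\B(M)<\infty$.
\begin{enumerate}
\item {\rm\cite[Theorem 1.1]{AAHLRV}} The support is not isomorphic to the class of transpositions in $\Sn_6$.
\item {\rm\cite[Theorem 6.14]{AHV}} Suppose that $W$ is solvable and the support is one conjugacy class. Then it is isomorphic to the class of transpositions or of $4$-cycles in $\Sn_4$, or to one of the affine racks $\Aff(\mathbb F_3,2)$, $\Aff(\mathbb F_4,\omega)$, $\Aff(\mathbb F_5,2)$, $\Aff(\mathbb F_5,3)$, $\Aff(\mathbb F_7,3)$, $\Aff(\mathbb F_7,5)$.
\item {\rm\cite{HV}} Suppose that $M=M_1\oplus M_2$ with $M_1$, $M_2$ simple and $c^2\neq\id$ on $M_1\ot M_2$. Then, up to order, their supports have sizes $(2,2)$, $(3,1)$, $(3,2)$, $(4,1)$ or $(4,2)$.
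\end{enumerate}
\end{theorem}

\subsection{Reflections}\label{sec:reflections}
Let $G\subset\GL(V)$ be finite. An element $s\in G$ is a \emph{reflection} if its fixed space $V^s$ is a hyperplane.

\begin{fed}\label{def:Y}
Let $X\subset G$ be a set of reflections, stable under conjugation. We set
\[
Y(G,X)=\bigoplus_{s\in X}V/V^s,
\]
with $V/V^s$ in degree $s$. An element $g\in G$ acts by the maps $V/V^s\to V/V^{gsg^{-1}}$ that it induces. The \emph{Dunkl map} $\theta:V\to Y(G,X)$ is the sum of the quotient maps; it is $G$-linear.
\end{fed}

\begin{lem}\label{lem:product}
If $s,t\in G$ are reflections with $V^s\neq V^t$, then $st$ is neither the identity nor a reflection.
\end{lem}

\begin{proof}
For a $G$-invariant Hermitian product, the image of $s^{\pm1}-\id$ is the line orthogonal to $V^s$. So the lines attached to $s$ and $t$ are different. If $stv=v$, then $tv-v=s^{-1}v-v$ lies on both lines and must vanish. Hence $V^{st}=V^s\cap V^t$ has codimension two.
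\end{proof}

Suppose now that $G\subset\Ort(V)$. Being finite, $G$ preserves a real form of $V$ on which $(\,,\,)$ is positive definite. Each $s\in X$ has the form $s_\alpha(v)=v-(\alpha,v)\alpha$, for a real vector $\alpha$ with $(\alpha,\alpha)=2$ that is unique up to sign. These vectors form a $G$-stable root system $\Phi$ in the sense of \cite[\S1.2]{Hu}, not necessarily crystallographic. Whenever we speak of a $G$-stable root system, we include the requirement that $s_\alpha\in G$ for all $\alpha\in\Phi$. We write $Y_\Phi=Y(G,X)$. It is spanned by elements $x_\alpha$ of degree $s_\alpha$, $\alpha\in\Phi$, with
\begin{align}\label{eq:YPhi}
x_{-\alpha}=-x_\alpha,\qquad g\,x_\alpha=x_{g\alpha},\qquad \theta(v)=\sum_{\alpha\in\Phi^+}(\alpha,v)\,x_\alpha.
\end{align}
As a braided vector space, $Y_\Phi$ depends only on $\Phi$.

\section{Affine coactions}\label{sec:affine}

In this section $K$ is a finite-dimensional Hopf algebra with an inner faithful affine coaction \eqref{eq:affine}. We analyze the identity $[\rho(v),\rho(w)]=0$ according to the degree in $S(V)$.

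\subsection{The linear part}
The next lemma is a special case of the main result of \cite{EGMW}. We include the short proof.

\begin{lem}\label{lem:linear}
The linear part of an isometric coaction is classical.
\end{lem}

\begin{proof}
Take an orthonormal basis. The terms of degree two in $[\rho(v_i),\rho(v_k)]=0$ give
\[
[u_{ij},u_{kl}]+[u_{il},u_{kj}]=0\qquad\text{for all }i,j,k,l.
\]
The matrix $(u_{ij})$ is invertible, with inverse $(\cS(u_{ij}))$, and its transpose is a right inverse. Thus $\cS(u_{ij})=u_{ji}$. Applying $\cS$ to the identity above and renaming the indices, we get $[u_{ij},u_{kl}]+[u_{kj},u_{il}]=0$. The sum of the two identities is $2[u_{ij},u_{kl}]=0$.
\end{proof}

From now on we assume only that the linear part is classical. The $u_{ij}$ generate a commutative Hopf subalgebra $\ku^G$, where $G$ is a finite subgroup of $\GL(V)$. In the isometric case $G\subset\Ort(V)$. We can rewrite \eqref{eq:affine} as
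\begin{align}\label{eq:rho}
\rho(v)=\sum_{g}\delta_g\ot g^{-1}v+y(v)\ot1
\end{align}
for a linear map $y:V\to K$.

\subsection{The translation part}
Let $U$ be a $G$-module. We call a linear map $f:U\to K$ a \emph{cocycle} if
\begin{align}\label{eq:cocycle}
\Delta f(u)=f(u)\ot1+\sum_g\delta_g\ot f(g^{-1}u),\qquad u\in U.
\end{align}
The coassociativity of \eqref{eq:rho} says exactly that $y$ is a cocycle.

\begin{lem}\label{lem:degree-e}
Let $f:U\to K[e]$ be a cocycle. Then there is $\lambda\in U^*$ such that
\[
f(u)=\sum_g\bigl(\lambda(u)-\lambda(g^{-1}u)\bigr)\delta_g,\qquad u\in U.
\]
\end{lem}

\begin{proof}
The subalgebra $L$ generated by $\ku^G$ and $f(U)$ is a Hopf subalgebra in which $\ku^G$ is central. The quotient $L/(\ku^G)^+L$ is generated by the images of the $f(u)$, which are primitive by \eqref{eq:cocycle}. So this quotient is $\ku$. Since $L$ is free over $\ku^G$, we get $L=\ku^G$.

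Now \eqref{eq:cocycle} reads $f(u)(gh)=f(u)(g)+f(g^{-1}u)(h)$. Averaging over $h$ proves the claim, with $\lambda(u)$ the mean value of the function $f(u)$.
\end{proof}

Let $y_t(v)$ be the component of $y(v)$ in $K[t]$.

\begin{lem}\label{lem:degree-one}
The terms of degree one in $[\rho(v),\rho(w)]$ are
\begin{align}\label{eq:mixed}
\sum_g[y(v),\delta_g]\ot g^{-1}w+\sum_g[\delta_g,y(w)]\ot g^{-1}v.
\end{align}
They vanish for all $v,w\in V$ if and only if, for each $t\neq e$, either $y_t=0$, or $t$ is a reflection and $\ker y_t=V^t$.
\end{lem}

\begin{proof}
The expression \eqref{eq:mixed} is read off from \eqref{eq:rho}. Multiply it by $\delta_{th}\ot1$ on the left and by $\delta_h\ot1$ on the right. The result is
\[
y_t(w)\delta_h\ot h^{-1}(t^{-1}v-v)-y_t(v)\delta_h\ot h^{-1}(t^{-1}w-w).
\]
Hence \eqref{eq:mixed} vanishes if and only if, for all $t\in G$,
\begin{align}\label{eq:symmetric}
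y_t(w)\ot(t^{-1}v-v)=y_t(v)\ot(t^{-1}w-w).
\end{align}

Assume that \eqref{eq:symmetric} holds, with $t\neq e$ and $y_t\neq0$. Choose $v\notin V^t$. Then $y_t(v)\neq0$, since otherwise \eqref{eq:symmetric} would force $y_t=0$. So for each $w$ there is a scalar $a(w)$ with
\[
y_t(w)=a(w)\,y_t(v)\qquad\text{and}\qquad t^{-1}w-w=a(w)\,(t^{-1}v-v).
\]
Thus $V^t=\ker a=\ker y_t$ is a hyperplane. Conversely, if $y_t$ and $t^{-1}-\id$ have the same hyperplane as kernel, then \eqref{eq:symmetric} holds.
\end{proof}

\subsection{The normal form}

\begin{pro}\label{pro:normal}
There are a conjugation-invariant set of reflections $X\subset G$ and a surjective Hopf algebra map $T(Y)\#\ku^G\to K$, $Y=Y(G,X)$, injective on $Y$, such that the following hold.
\begin{enumerate}
\item After a translation of the coordinates, $y=\theta$.
\item The subspaces $K^{(n)}=\sum_{i\leq n}Y^i\,\ku^G$ form a Hopf algebra filtration. Its graded Hopf algebra is $R\#\ku^G$ for a pre-Nichols algebra $R$ of $Y$.
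\item The coradical of $K$ is $\ku^G$, and $\dim\B(Y)<\infty$. If $R=\B(Y)$, then $K$ is a lifting of $Y$.
\end{enumerate}
\end{pro}

\begin{proof}
Since $y$ is a cocycle, $\Delta(\delta_{th}\,y(v)\,\delta_h)$ equals
\[
\sum_g\delta_{thg^{-1}}\,y(v)\,\delta_{hg^{-1}}\ot\delta_g+\sum_g\delta_g\ot\delta_{g^{-1}th}\,y(g^{-1}v)\,\delta_{g^{-1}h}.
\]
Summing over $h$, we obtain
\begin{align}\label{eq:delta-yt}
\Delta y_t(v)=y_t(v)\ot1+\sum_g\delta_g\ot y_{g^{-1}tg}(g^{-1}v).
\end{align}

In particular $y_e$ is a cocycle. Let $\lambda\in V^*$ be given by Lemma \ref{lem:degree-e} and put $v'=v-\lambda(v)$. Then
\[
\rho(v')=\sum_g\delta_g\ot(g^{-1}v)'+\sum_{t\neq e}y_t(v)\ot1.
\]
So we may assume that $y_e=0$.

Let $X=\{t\in G:y_t\neq0\}$. By \eqref{eq:delta-yt}, if $y_t=0$ then $y_{g^{-1}tg}=0$ for all $g$. Hence $X$ is stable under conjugation. By Lemma \ref{lem:degree-one}, each $s\in X$ is a reflection and $y_s$ induces an embedding $V/V^s\to K[s]$. Together these embed $Y$ in $K$, and $y=\theta$ under this embedding. The identities \eqref{eq:smash} hold in $K$ by \eqref{eq:grading} and \eqref{eq:delta-yt}. We get a Hopf algebra map $T(Y)\#\ku^G\to K$, which is surjective by inner faithfulness. This proves (a).

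The filtration in (b) is the image of the filtration of $T(Y)\#\ku^G$ by degree. Its graded Hopf algebra is therefore $R\#\ku^G$ for a graded quotient $R$ of $T(Y)$. Now $K^{(0)}\subset K[e]$, while $Y$ has no component of degree $e$. So $Y$ embeds in $R$, and (b) follows.

The first term of a coalgebra filtration contains the coradical, and $\ku^G$ is cosemisimple. Hence $K_{(0)}=\ku^G$. The algebra $\B(Y)$ is finite-dimensional because it is a quotient of $R$. If $R=\B(Y)$, then $R\#\ku^G$ is coradically graded, so $(K^{(n)})$ is the coradical filtration.
\end{proof}

\section{Liftings of $Y(G,X)$}\label{sec:liftings}

\subsection{Construction of the coactions}
We fix a finite group $G\subset\GL(V)$ and a conjugation-invariant set of reflections $X\subset G$, and put $Y=Y(G,X)$. We show that the Dunkl elements $\theta(v)$ still commute after any lifting. No knowledge of the relations of $\B(Y)$ is needed.

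\begin{pro}\label{pro:converse}
Let $K$ be a lifting of $Y$ over $\ku^G$. Then
\[
\rho(v)=\sum_g\delta_g\ot g^{-1}v+\theta(v)\ot1,\qquad v\in V,
\]
extends to an inner faithful affine coaction of $K$ on $S(V)$.
\end{pro}

\begin{proof}
We must check that $[\rho(v),\rho(w)]=0$ in $K\ot S(V)$. The terms of degree two vanish because $\ku^G$ is commutative. Those of degree one vanish by Lemma \ref{lem:degree-one}, whose proof does not use finite dimension. It remains to show that
\[
f:\Lambda^2V\to K,\qquad f(v\wedge w)=[\theta(v),\theta(w)],
\]
is zero.

By \eqref{eq:smash} and the $G$-linearity of $\theta$, the map $\theta$ is a cocycle. Expand the commutator of $\Delta\theta(v)$ and $\Delta\theta(w)$. The mixed terms are obtained by applying $\id\ot\theta$ to \eqref{eq:mixed}, so they vanish. The remaining terms say that $f$ is a cocycle. Hence $f$ takes values in $K_{(1)}$, and by \eqref{eq:K1}
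\[
K_{(1)}\subset K[e]\oplus\bigoplus_{s\in X}K[s].
\]

On the other hand, write $\theta(v)=\sum_{s\in X}a_s(v)\,x_s$, where $x_s\in K[s]$ and $a_s\in V^*$ has kernel $V^s$. Then
\[
f(v\wedge w)=\sum_{s,t\in X}\bigl(a_s(v)a_t(w)-a_s(w)a_t(v)\bigr)\,x_sx_t.
\]
Only pairs with $V^s\neq V^t$ contribute. For such a pair $x_sx_t\in K[st]$, and $st\notin X\cup\{e\}$ by Lemma \ref{lem:product}. Therefore $f=0$.

Thus $\rho$ extends to an algebra map. It is a coaction because $\theta$ is a cocycle. The entries of the linear part generate $\ku^G$, since $G$ acts faithfully on $V$. The subalgebra generated by $\ku^G$ and $\theta(V)$ contains the homogeneous components of each $\theta(v)$, and these span $Y$. So this subalgebra is $K$.
\end{proof}

\subsection{Invariants}
Let $K$ be a finite-dimensional Hopf algebra that coacts on a commutative domain $A$, and let $A^{\co K}=\{a\in A:\rho(a)=1\ot a\}$. Skryabin proved that, for each $a\in A$, the characteristic polynomial of multiplication by $\rho(a)$ on the free $A$-module $K\ot A$ has coefficients in $A^{\co K}$ \cite[\S2]{Sk}. In particular,
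\begin{align}\label{eq:trace}
\tau(a):=(\Tr\ot\id)\rho(a)\in A^{\co K},
\end{align}
where $\Tr$ is the character of the regular representation of $K$.

\begin{pro}\label{pro:invariants}
Let $K$ be finite-dimensional, with an affine coaction \eqref{eq:rho} on $A=S(V)$. Then $\gr A^{\co K}=S(V)^G$. If $G$ is generated by reflections, then $A^{\co K}$ is a polynomial ring and $A$ is free of rank $|G|$ over it.
\end{pro}

\begin{proof}
Let $a\in A$ have degree $d$ and leading form $\bar a$. Up to terms of degree less than $d$,
\[
\rho(a)=\sum_g\delta_g\ot g^{-1}\bar a.
\]
Hence $\bar a$ is $G$-invariant whenever $a\in A^{\co K}$.

Conversely, let $a\in S(V)^G$ be homogeneous. Then $\rho(a)=1\ot a$ up to terms of lower degree. So $\tau(a)/\dim K$ has leading form $a$, and it is invariant by \eqref{eq:trace}.

If $G$ is generated by reflections, the Chevalley-Shephard-Todd theorem provides algebraically independent homogeneous generators of $S(V)^G$, and a homogeneous basis of $S(V)$ over $S(V)^G$ with $|G|$ elements. Any lifts of the generators to $A^{\co K}$ generate it freely. The same basis is then a basis of $A$ over $A^{\co K}$.
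\end{proof}

\section{Nichols algebras of root systems}\label{sec:roots}

\subsection{The finite-dimensional cases}
The following proposition collects consequences of known results; see also \cite{CM}.

\begin{pro}\label{pro:finite}
The algebra $\B(Y_\Phi)$ is finite-dimensional if and only if each irreducible component of $\Phi$ has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$. In that case it is the tensor product of the algebras of the components, of respective dimensions $2$, $12$, $576$, $8294400$ and $64$. Moreover, it is defined by relations of degrees $2$ and $4$.
\end{pro}

\begin{proof}
By \eqref{eq:YPhi}, the braiding between two different components is the flip. So $\B(Y_\Phi)$ is the tensor product of the Nichols algebras of the components, and the only additional relations are commutators, of degree $2$. We may thus assume that $\Phi$ is irreducible. We work over $\ku W$, where $W$ is its reflection group.

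\emph{Type $A_{n-1}$, $2\leq n\leq5$.} Here $\B(Y_\Phi)$ is the Fomin-Kirillov algebra on $n$ letters. It is quadratic and has the stated dimension, by \cite{MS,Gr}; see \cite[Theorem 2.2]{GV}.

\emph{Type $B_2$}, cf.~\cite[\S6]{MS}. The group $W$ is dihedral of order $8$, with central element $z=-\id$ and reflections $s,sz,t,tz$. Let $\sigma\in Z^2(W,\pm1)$ be a cocycle of the dihedral group of order $16$, viewed as a central extension of $W$. Twisting by $\sigma$ changes the action on an element $x$ of degree $h$ to
\[
g*x=\sigma(g,h)\,\sigma(ghg^{-1},g)^{-1}\,gx.
\]
It rescales products of homogeneous elements in the Nichols algebra \cite{AFGV}. So it changes neither the dimension nor the degrees of the defining relations.

The lifts of $z$ anticommute with the lifts of the reflections. Therefore $h*x=-x$ and $z*x=x$ for each reflection $h$ and each $x$ of degree $h$. The twisted module thus has a basis $(x_h)$ with $g*x_h=\det(g)\,x_{ghg^{-1}}$. In the basis $x_s\pm x_{sz}$, $x_t\pm x_{tz}$ its braiding is diagonal, of Cartan type $A_2\times A_2$ with parameter $-1$. Each factor $A_2$ has dimension $8$ and is defined by the squares of its three root vectors. Its relations have degrees $2$, $2$ and $4$, and the two factors commute up to sign.

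\emph{The other types.} A root subsystem gives a braided subspace, hence a Nichols subalgebra. Each remaining irreducible root system contains a subsystem of type $A_5$, $D_4$, $B_3$ or $I_2(m)$ with $m\geq5$. We exclude these by Theorem \ref{thm:known}.
\begin{itemize}
\item Type $A_5$ is excluded by (a).
\item In type $D_4$ the group is solvable and its $12$ reflections form one class. This is excluded by (b).
\item In type $I_2(m)$ with $m$ odd, the group is solvable and the support is an involutory rack of size $m\geq5$. The racks of sizes $5$ and $7$ in (b) are not involutory.
\item In types $B_3$ and $I_2(2k)$, $k\geq3$, there are two classes of reflections, which do not commute. Their sizes are $(6,3)$ and $(k,k)$ respectively, and both are excluded by (c).\qedhere
\end{itemize}
\end{proof}

\subsection{Pre-Nichols algebras}
To identify the algebra $R$ in Proposition \ref{pro:normal}, we use the standard fact that a non-zero primitive element with trivial self-braiding generates a polynomial ring, cf.~\cite{AS}.

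\begin{lem}\label{lem:even}
A finite-dimensional pre-Nichols algebra $R$ of $Y_\Phi$ has no non-zero primitive element of even degree.
\end{lem}

\begin{proof}
For $a\in R$ of $G$-degree $g$, put $\vartheta(a)=g^{-1}a$. By \eqref{eq:braiding}, if $b$ has $G$-degree $h$, then
\[
c^2(\vartheta a\ot\vartheta b)=(gh)^{-1}a\ot(gh)^{-1}b.
\]
So $\vartheta\,m=m\,c^2(\vartheta\ot\vartheta)$, where $m$ is the multiplication of $R$. The square of the antipode $\cS_R$ satisfies the same identity. On $Y_\Phi$ we have $\cS_R^2=\id$ and $\vartheta=-\id$. By induction, $\cS_R^2=(-1)^n\vartheta$ in degree $n$.

The primitive elements of degree $n$ form a $G$-graded subspace. Let $r$ be one of them, of $G$-degree $g$, with $n$ even. From $\cS_R(r)=-r$ we get $g^{-1}r=r$, that is, $c(r\ot r)=r\ot r$. As $R$ is finite-dimensional, $r=0$.
\end{proof}

\begin{pro}\label{pro:generation}
Every finite-dimensional pre-Nichols algebra $R$ of $Y_\Phi$ equals $\B(Y_\Phi)$.
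\end{pro}

\begin{proof}
By Proposition \ref{pro:finite}, the kernel of $R\to\B(Y_\Phi)$ is generated in degrees $2$ and $4$. If it were non-zero, its lowest homogeneous component would have even degree. That component consists of primitive elements, because the kernel is a coideal. This contradicts Lemma \ref{lem:even}.
\end{proof}

\section{Presentations and examples}\label{sec:examples}

\subsection{Components of type $A$}
Let $G\subset\Ort(V)$ be finite and let $\Phi$ be a $G$-stable root system whose components have types $A_1,\dots,A_4$. The algebra $\B(Y_\Phi)$ is defined by $x_\alpha^2=0$ together with
\begin{align}\label{eq:FK}
\begin{aligned}
x_\alpha x_\beta-x_\beta x_\alpha&=0&&\text{if }(\alpha,\beta)=0,\\
x_\alpha x_\beta+x_\beta x_\gamma+x_\gamma x_\alpha&=0&&\text{if }\alpha+\beta+\gamma=0.
\end{aligned}
\end{align}

\begin{fed}\label{def:K}
Let $\lambda=(\lambda_\alpha)_{\alpha\in\Phi}$ be a family of scalars with $\lambda_{-\alpha}=\lambda_\alpha$. We let $\cK(G,\Phi,\lambda)$ be the quotient of $T(Y_\Phi)\#\ku^G$ by the relations \eqref{eq:FK} and
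\begin{align}\label{eq:squares}
x_\alpha^2=\sum_{g\in G}(\lambda_\alpha-\lambda_{g^{-1}\alpha})\,\delta_g,\qquad\alpha\in\Phi.
\end{align}
\end{fed}

For $G=\Sn_3$ and $G=\Sn_4$ these algebras appear in \cite{AV} and \cite{GV}.

\begin{pro}\label{pro:presentation}
\begin{enumerate}
\item Let $K$ be a lifting of $Y_\Phi$ over $\ku^G$. Its lifting map induces an isomorphism $\cK(G,\Phi,\lambda)\simeq K$ for some $\lambda$. Given the lifting map, $\lambda$ is unique up to adding a $G$-invariant family.
\item If no component has type $A_4$, then $\cK(G,\Phi,\lambda)$ is a lifting of $Y_\Phi$ for every $\lambda$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) The quadratic relations of $\B(Y_\Phi)$ are primitive in $T(Y_\Phi)$, so their images lie in $K_{(1)}$. The left-hand sides of \eqref{eq:FK} have $G$-degree $s_\alpha s_\beta$. By Lemma \ref{lem:product} and \eqref{eq:K1} they vanish in $K$.

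The elements $x_\alpha^2$ define a cocycle from the permutation module on $\Phi/\pm$ to $K[e]$. Lemma \ref{lem:degree-e} gives \eqref{eq:squares}. So $K$ is a quotient of $\cK(G,\Phi,\lambda)$, and
\[
\dim\cK(G,\Phi,\lambda)\leq|G|\dim\B(Y_\Phi)=\dim K.
\]
The uniqueness is clear from \eqref{eq:squares}.

(b) Let $\mathcal E$ be the quotient of $T(Y_\Phi)$ by \eqref{eq:FK} and $x_\alpha^2=\lambda_\alpha$. These relations are $G$-homogeneous, so $\mathcal E$ is a $\ku^G$-module algebra. By \cite{AAGMV}, in the form given in \cite[\S3]{GV}, if $\mathcal E\neq0$ then $\cK(G,\Phi,\lambda)$ is a lifting of $Y_\Phi$. Now $\mathcal E$ is the tensor product of the corresponding algebras for the components of $\Phi$. Each factor is non-zero: this is clear in type $A_1$, and it is \cite[Proposition 7.2]{GV} in types $A_2$ and $A_3$.
\end{proof}

\subsection{The symmetric groups}

\begin{exa}\label{exa:Sn}
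Let $\Sn_n$, $n\leq5$, permute an orthonormal basis $z_1,\dots,z_n$ of $V$, and put $x_{ij}=x_{z_i-z_j}$. Formula \eqref{eq:main} becomes
\[
\rho(z_i)=\sum_{g\in\Sn_n}\delta_g\ot z_{g^{-1}(i)}+\sum_{j\neq i}x_{ij}\ot1.
\]
The translation part consists of the Dunkl elements of \cite{FK}. The coaction restricts to an inner faithful one on the polynomial ring in the differences $z_i-z_j$. By Proposition \ref{pro:invariants}, the invariants of that ring form a polynomial ring with generators of degrees $2,\dots,n$.
\end{exa}

\begin{cor}\label{cor:S4}
Let $K\neq\ku^{\Sn_4}$ be a finite-dimensional Hopf algebra with coradical $\ku^{\Sn_4}$. Then $K$ has an inner faithful affine coaction with classical linear part if and only if it is one of the algebras $\cH^\chi_{[\mathbf c]}$ of {\rm\cite[Theorem 1.1]{GV}}. Each of these coacts isometrically on a polynomial ring in three variables.
\end{cor}

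\begin{proof}
By \cite[Theorem 1.1]{GV}, the infinitesimal braiding of $K$ is one of three simple modules. One of them is $Y_{A_3}$, and its liftings are the $\cH^\chi_{[\mathbf c]}$. They coact as in Example \ref{exa:Sn}. The other two are supported on the transpositions and on the $4$-cycles respectively. In both, the centralizer of $s$ acts by the sign on the component of degree $s$.

Suppose that $K$ coacts. By Proposition \ref{pro:normal}, $G\simeq\Sn_4$ and $Y(G,X)$ is a non-zero submodule of the infinitesimal braiding, so it is all of it. A reflection $s$ acts on $V/V^s$ by a root of unity of the same order as $s$. This excludes the $4$-cycles. If $(12)$ and $(34)$ are reflections, then they commute and are distinct, so $(34)$ acts trivially on $V/V^{(12)}$. This excludes the remaining module.
\end{proof}

\begin{cor}\label{cor:nogrouplikes}
There is a Hopf algebra $H$ of dimension $72$, with no group-like element other than $1$ and no non-zero skew-primitive element, that acts inner faithfully on $\ku[z_1,z_2]$. Its invariants form a polynomial ring, over which $\ku[z_1,z_2]$ is free of rank $6$.
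\end{cor}

\begin{proof}
Let $G=\Sn_3$ act on its two-dimensional reflection representation, and let $\lambda$ take three different values on the three positive roots. By Proposition \ref{pro:presentation} and Theorem \ref{thm:main}, $K=\cK(\Sn_3,A_2,\lambda)$ has dimension $72$ and coacts inner faithfully. Put $H=K^*$.

A group-like element of $H$ is an algebra map $\varphi:K\to\ku$. It restricts to evaluation at some $g\in G$ on $\ku^G$. From $\delta_{s_\alpha g}\,x_\alpha=x_\alpha\delta_g$ we get $\varphi(x_\alpha)=0$. Then \eqref{eq:squares} gives $\lambda_{g^{-1}\alpha}=\lambda_\alpha$ for all $\alpha$. So $g=e$ and $\varphi$ is the counit. It follows that every skew-primitive element of $H$ is primitive, hence zero. The last assertion is Proposition \ref{pro:invariants}.
\end{proof}

\end{document}
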